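\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gp}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Galois descent and automorphism fixed subgroups\\ in free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the equations satisfied by an arbitrary group of automorphisms of a finitely generated free group, and prove a Galois descent theorem for algebraic sets over free groups. Both are governed by one auto-fixed subgroup. In particular, a group of automorphisms is Zariski dense if and only if it has no non-trivial periodic point, and the stabiliser of every algebraic set is finitely presented.
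\end{abstract}

\section{Introduction}

Throughout, $F$ denotes a free group of finite rank $n\geq 2$.

\begin{dfn}
For $A\leq\Aut(F)$, write $\Fix A$ for the subgroup of elements of $F$ fixed by all of $A$, and $\Per A$ for the subgroup of elements with finite $A$-orbit. Subgroups of the form $\Fix A$ are called \emph{auto-fixed}, as in \cite{MV}, and we call those of the form $\Per A$ \emph{periodic}. For $H\leq F$, the automorphisms and endomorphisms which fix $H$ pointwise form $\Aut_H(F)$ and $\End_H(F)$.

An \emph{algebraic set} $V\subseteq F^m$ is the set of solutions of a system of equations $W=1$, with $W\in F*F(X_1,\ldots,X_m)$. It is \emph{defined over $H$} if the system can be chosen in $H*F(X_1,\ldots,X_m)$. The group $\Aut(F)$ acts on $F^m$ coordinatewise, and permutes the algebraic sets.
\end{dfn}

Every periodic subgroup is auto-fixed (Lemma~\ref{component}). The basic fact about auto-fixed subgroups is due to Bestvina and Handel \cite{BH} for one automorphism and to Dicks and Ventura \cite{DV} in general.

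\begin{thm}\label{rank}
An auto-fixed subgroup of $F$ has rank at most $n$.
\end{thm}

The maps $A\mapsto\Fix A$ and $H\mapsto\Aut_H(F)$ form a Galois connection. Martino and Ventura \cite{MV} conjectured that one automorphism always suffices to cut out $\Fix A$. Martino \cite{Ma} proved this in rank three, and in every rank for unipotent polynomially growing groups. We do not pursue that conjecture here. We ask instead how much of the action of $A$ is recorded by fixed subgroups.

Over a field, the strong form of Galois theory is descent: a variety which is invariant under a group of automorphisms is defined over the fixed field. Applied to a single point, the same statement in $F$ is just the definition of $\Fix A$. For general algebraic sets it fails, even with $\Per A$ in place of $\Fix A$ (Example~\ref{example}). We show that, up to finite index, the only obstruction is an abelian group of twists. A choice of basis identifies $\End(F)$ with $F^n$, so we may also speak of the Zariski closure of $A$.

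\begin{thm}\label{main}
Let $A$ be any subgroup of $\Aut(F)$. There are a subgroup $A^0$ of finite index in $A$ and an $A$-invariant, malnormal, auto-fixed subgroup $K\geq\Per A$ with the following properties.

{\rm(i)} Each irreducible component of each $A$-invariant algebraic set is defined over $K$.

{\rm(ii)} The Zariski closure of $A^0$ contains every endomorphism which agrees on $K$ with an element of $A^0$.

{\rm(iii)} The action of $A^0$ on $K$ factors through a homomorphism $t:A^0\to\Z^d$, with $d\leq n$. For each $w\in K$ there are $a_j,b_j\in F$ and integral linear forms $\ell_j$ such that
$$\phi(w)=a_0\,b_1^{\ell_1(t(\phi))}\,a_1\cdots b_r^{\ell_r(t(\phi))}\,a_r\qquad\text{for all }\phi\in A^0.$$

{\rm(iv)} $K=\Per A$ if and only if $\Per A$ is malnormal.
\end{thm}

Theorems~\ref{amalgam} and \ref{closure} give the coordinate group and the closure of $A^0$ exactly. We deduce, in Corollary~\ref{dense}, that $A$ satisfies a non-trivial equation if and only if it has a non-trivial periodic point. Corollary~\ref{weil} is an analogue of Weil's theorem on the smallest field of definition. Corollary~\ref{closed} describes the Zariski closed subgroups of $\Aut(F)$, and extends from points to all algebraic sets the theorem of McCool \cite{Mc} that stabilisers are finitely presented.

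The closest earlier results are the following. When $A$ is generated by conjugation by an element which is not a proper power, our description of the coordinate group is Baumslag's theorem \cite{Ba} that the double of $F$ along a maximal cyclic subgroup is residually free. Ould Houcine and Vallino \cite{OV} identified the algebraic closure of a subgroup of $F$ with a vertex group of a relative JSJ decomposition, and Sela \cite{Se9} studied canonical parameters of definable sets. Guirardel and Perin \cite{GP} classified the irreducible algebraic sets carrying a group law given by words. Composition of automorphisms is not in general such a law, but we borrow from them the idea of letting translations act on the JSJ decomposition of a coordinate group. Our extra ingredient is a second action, which fixes the variables and moves the coefficients. It needs invertibility, and we obtain no result for monoids of endomorphisms.

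\section{Preliminaries}

The algebraic sets are the closed sets of a Noetherian topology on $F^m$, the Zariski topology \cite{BMR,Gu}. All topological terms applied to subsets of $F^m$ refer to it.

The \emph{coordinate group} $L(Y)$ of a non-empty set $Y\subseteq F^m$ is the group of functions $Y\to F$ generated, under pointwise multiplication, by the constants $F$ and the coordinate functions $X_1,\ldots,X_m$. A set and its closure have the same coordinate group. A point $v$ lies in the closure of $Y$ exactly when $X_i\mapsto v_i$ extends to a homomorphism $L(Y)\to F$ which is the identity on $F$.

Suppose that $Y$ is irreducible. Then a function in $L(Y)$ with finitely many values is constant, and finitely many non-trivial functions are simultaneously non-trivial at some point of $Y$. So $L(Y)$ is finitely generated and fully residually free, that is, a \emph{limit group}.

Fix a basis of $F$ and identify $\End(F)$ with $F^n$. Each $w\in F$ gives a word function $\hat w:\theta\mapsto\theta(w)$. If $A\leq\Aut(F)$, then $w\mapsto\hat w$ embeds $F$ in $L(A)$, as one sees by evaluating at the identity. We write $\hat H$ for the image of $H\leq F$. Thus $L(A)=\gp{F,\hat F}$. We call $A$ \emph{connected} if it is irreducible.

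\begin{lem}\label{component}
Let $A\leq\Aut(F)$. The identity lies in a unique irreducible component $A^0$ of $A$, and this is a normal subgroup of finite index. Every subgroup of finite index in $A^0$ is dense in $A^0$, and $\Per A=\Fix A^0$.
\end{lem}

\begin{proof}
Left and right multiplication by an automorphism are homeomorphisms of $\End(F)$: the first changes the coefficients of an equation, and the second changes its variables. There are finitely many components of $A$, and some point lies in only one of them. By translation, so does every point. For $\alpha\in A^0$, the component $\alpha^{-1}A^0$ contains the identity and therefore equals $A^0$. Hence $A^0$ is a subgroup, its cosets are the components, and it is preserved by conjugation. If $A^0$ is a finite union of cosets of a subgroup, one coset is dense, and hence so is the subgroup. Finally, if $w\in\Per A$ then $\hat w$ has finitely many values and so is constant on $A^0$.
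\end{proof}

If $Y\subseteq F^m$ is $A$-invariant, then $A$ acts on $L(Y)$ by
$$(\lambda_\beta g)(v)=\beta\bigl(g(\beta^{-1}v)\bigr).$$
The automorphism $\lambda_\beta$ fixes the coordinate functions and acts as $\beta$ on the constants. On $L(A)$ there is also the action
$$(\rho_\alpha g)(\phi)=g(\phi\alpha),$$
which fixes the constants and sends $\hat w$ to $\widehat{\alpha(w)}$.

\begin{lem}\label{orbits}
Let $A$ be connected and $g\in L(A)$. If the $\rho$-orbit of $g$ is finite then $g\in F$. If the $\lambda$-orbit of $g$ is finite then $g\in\hat F$.
\end{lem}

\begin{proof}
In the first case $g(\alpha)=(\rho_\alpha g)(1)$ takes finitely many values. In the second case $\beta^{-1}(g(\beta))=(\lambda_{\beta^{-1}}g)(1)$ takes finitely many values $w$. The corresponding closed sets $\{g=\hat w\}$ cover $A$, so one of them is $A$.
\end{proof}

Recall that a \emph{convergence action} of a group on an infinite compact metrisable space $M$ is one with the following property. Each sequence which leaves every finite set has a subsequence $g_k$ for which there are points $\xi,\omega\in M$ with $g_k\to\xi$ uniformly on compact subsets of $M-\{\omega\}$. We call $\xi$ and $\omega$ the attracting and repelling points of $(g_k)$. If the $g_k$ lie in a subgroup, both points lie in its limit set. The action of $F$ on $\partial F$ is an example, and there each point stabiliser is trivial or maximal cyclic. We use the usual ping-pong argument in the following form.

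\begin{lem}\label{pingpong}
In a convergence action, let $(g_{i,k})_k$ have attracting point $\xi_i$ and repelling point $\omega_i$, for $1\leq i\leq r$. Let $b_1,\ldots,b_r$ be group elements with $b_i\xi_{i+1}\neq\omega_i$ for $1\leq i<r$. Then $g_{1,k}b_1\cdots g_{r,k}b_r\neq1$ for all large $k$.
\end{lem}

\begin{proof}
Choose $y\neq\xi_1$ with $b_ry\neq\omega_r$. By downward induction on $i$, the points $g_{i,k}b_i\cdots g_{r,k}b_r\,y$ converge to $\xi_i$. So the whole product eventually moves $y$.
\end{proof}

In a limit group, the centraliser of a non-trivial element is a finitely generated free abelian group \cite{Se1}. We need two deeper facts.

\begin{thm}[\cite{Da,Ya}]\label{limitset}
A non-abelian limit group $L$ has a convergence action with the following property. If $P\leq L$ is finitely generated and malnormal, with limit set $\Lambda$, then $g\Lambda\cap\Lambda=\emptyset$ for all $g\in L-P$.
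\end{thm}

Indeed, Dahmani shows that $L$ is hyperbolic relative to its maximal non-cyclic abelian subgroups and that its finitely generated subgroups are relatively quasiconvex. If the limit sets of two such subgroups meet in the Bowditch boundary, then either the subgroups have infinite intersection or both have infinite intersection with the same maximal parabolic subgroup \cite{Ya}. An abelian subgroup which meets a malnormal subgroup non-trivially is contained in it, so neither can happen for $P$ and $gPg^{-1}$.

\begin{thm}[\cite{Se1,GL1,GL2}]\label{jsj}
Let $L$ be a limit group containing $F$, and let $L_0$ be the smallest free factor of $L$ containing $F$. Then $L_0$ acts without inversions and with finite quotient on a simplicial tree $T$, possibly a point, such that:

{\rm(i)} edge stabilisers are non-trivial, and each edge joins a vertex with non-abelian stabiliser to an \emph{abelian vertex}, one whose stabiliser is maximal abelian;

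{\rm(ii)} $F$ fixes a vertex $v$, and each element of $\Stab(v)$ has finite orbit under the automorphisms of $L$ which fix $F$ pointwise.
\end{thm}

Here $T$ is the tree of cylinders of the abelian JSJ decomposition of $L_0$ relative to $F$ and the non-cyclic abelian subgroups; see also \cite[Section~3]{GP}. The vertex $v$ is rigid. Part (ii) expresses the fact that these automorphisms have finite image in the outer automorphism group of $\Stab(v)$, in which $F$ has trivial centraliser.

\section{The malnormal case}

Throughout this section, $A$ is a subgroup of $\Aut(F)$ and $H=\Per A$.

\begin{thm}\label{malnormal}
Suppose that $H$ is malnormal in $F$, and let $V\subseteq F^m$ be an irreducible $A$-invariant algebraic set. Let $Q=\gp{H,X_1,\ldots,X_m}\leq L(V)$. Then $L(V)=F*_HQ$, and $V$ is defined over $H$.
\end{thm}

\begin{proof}
By Lemma~\ref{component} we may assume that $A$ is connected and $H=\Fix A$. Then each $\lambda_\beta$ fixes $Q$ pointwise, so $F\cap Q=H$. If the natural surjection $F*_HQ\to L(V)$ is not injective, there is a relation $q_1a_1\cdots q_ra_r=1$ with $r\geq1$, $q_i\in Q-H$ and $a_i\in F-H$. Applying $\lambda_\beta$ gives
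\begin{equation}\label{moved}
q_1\,\beta(a_1)\cdots q_r\,\beta(a_r)=1\qquad\text{for all }\beta\in A.
\end{equation}

The $q_i$ are not constant and $V$ is irreducible, so there are points $v_k\in V$ such that each sequence $(q_i(v_k))_k$ leaves every finite subset of $F$. After passing to a subsequence, it has attracting and repelling points $\xi_i,\omega_i\in\partial F$. For $i<r$ put
$$C_i=\{a\in F: a\xi_{i+1}=\omega_i\}.$$
By (\ref{moved}) and Lemma~\ref{pingpong}, each $\beta\in A$ satisfies $\beta(a_i)\in C_i$ for some $i<r$. Now $C_i$ is empty, a point, or a coset $b\gp c$ of a maximal cyclic subgroup, and such a coset is defined by the equation $[b^{-1}X,c]=1$. So each condition $\beta(a_i)\in C_i$ is closed, and one of them holds on all of $A$.

Let $a=a_i$ for this $i$. As $a\notin\Fix A$, the set $C_i$ is a coset $a\gp c$, and some $\gamma\in A$ has $\gamma(a)=ac^j$ with $j\neq0$. For any $\beta\in A$, both $\beta(a)$ and $\beta\gamma(a)=\beta(a)\beta(c)^j$ lie in $a\gp c$. Hence $\beta(c)=c^{\pm1}$, and $c\in H$. It follows that $A$ fixes $c$, and therefore also $aca^{-1}$. Since $a\notin H$, this contradicts malnormality.

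Thus $L(V)=F*_HQ$. Suppose that $v\in F^m$ satisfies every equation with coefficients in $H$ which holds on $V$. Then $v$ defines a homomorphism $Q\to F$ which is the identity on $H$. This extends to $L(V)$ by the identity on $F$, so $v\in V$.
\end{proof}

\begin{cor}\label{double}
If $H$ is malnormal, then $L(A^0)=F*_H\hat F$ and the closure of $A^0$ is $\End_H(F)$. In particular $\Aut_H(F)$ is connected.
\end{cor}

\begin{proof}
Apply Theorem~\ref{malnormal} to the group $A^0$ and its closure. Since $h=\hat h$ for $h\in H$, we have $Q=\hat F$. The homomorphisms $F*_H\hat F\to F$ which are the identity on $F$ correspond to the elements of $\End_H(F)$. Lastly, $\Aut_H(F)$ lies between $A^0$ and its closure.
\end{proof}

\begin{cor}\label{dense}
A subgroup of $\Aut(F)$ is Zariski dense in $\End(F)$ if and only if no non-trivial element of $F$ has a finite orbit under it.
\end{cor}

\begin{proof}
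If $H=1$, then $A^0$ is dense by Corollary~\ref{double}. Taking for $A$ the group of inner automorphisms recovers the familiar fact that $\End(F)$ is irreducible, with coordinate group $F*\hat F$. If $w\neq1$ has orbit $\{w_1,\ldots,w_r\}$, then $A$ lies in the union of the proper closed sets $\{\hat w=w_i\}$, and so is not dense.
\end{proof}

\begin{cor}
Let $\phi\in\Aut(F)$ have no non-trivial periodic point, and let $1\neq W\in F*F(X_1,\ldots,X_n)$. Then only finitely many powers of $\phi$ satisfy $W=1$.
\end{cor}

\begin{proof}
Bell \cite{Be} proved that, for an automorphism of a complex affine variety, the set of times at which an orbit visits a subvariety is a union of a finite set and finitely many two-sided arithmetic progressions. Embed $F$ in $SL_2(\mathbb C)$ and let $\phi$ act on $SL_2(\mathbb C)^n$ by substitution. If infinitely many powers of $\phi$ satisfy $W=1$, it follows that a coset $\phi^j\gp{\phi^k}$ does, with $k\geq1$. This coset is dense by Corollary~\ref{dense}, so $W$ is trivial.
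\end{proof}

Malnormality cannot be dropped from Theorem~\ref{malnormal}.

\begin{ex}\label{example}
Let $F$ have basis $c,y,z$, and let $\phi$ fix $c$ and send $y$ to $yc^2$ and $z$ to $zc^3$. Comparing the powers of $c$ in the reduced words for $w$ and $\phi^k(w)$ shows that $\Per\gp\phi=\gp{c,ycy^{-1},zcz^{-1}}$. The set
$$V=\{(yc^{2k},zc^{3k}):k\in\Z\}$$
is $\phi$-invariant, and is defined by $[y^{-1}X_1,c]=1$ and $(y^{-1}X_1)^3=(z^{-1}X_2)^2$. The automorphism which sends $y$ to $yc$ and fixes $c$ and $z$ is the identity on $\Per\gp\phi$, but moves $V$. So the components of $V$ are not all defined over $\Per\gp\phi$.
\end{ex}

\section{The coordinate group of a connected subgroup}

In this section $A$ is an arbitrary connected subgroup of $\Aut(F)$ and $L=L(A)$. The letters $c,c',c_i$ denote generators of maximal cyclic subgroups of $F$.

\begin{dfn}
Let $Z_c$ be the centraliser in $L$ of the constant $c$. Let $P\leq L$ be generated by $F$ and all the $Z_c$, and put
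$$K=K(A)=\{w\in F:\hat w\in P\}.$$
\end{dfn}

So $Z_c$ consists of the functions in $L$ of the form $c^f$, with $f:A\to\Z$, and $\hat K=P\cap\hat F$. Clearly $\Fix A\leq K$. Any automorphism of $L$ which preserves $F$ preserves $P$. In particular $P$ is invariant under $\lambda$ and $\rho$, and $K$ is $A$-invariant.

\begin{prop}\label{P}
{\rm(i)} There are $c_1,\ldots,c_s$ such that $P$ is obtained from $F$ by amalgamating each $Z_{c_i}$ along $\gp{c_i}$. If $Z_c\neq\gp c$, then $c$ is conjugate in $F$ to some $c_i^{\pm1}$.

{\rm(ii)} $P$ is malnormal in $L$.

{\rm(iii)} $P$ is a vertex stabiliser in an action of $L$ on a tree, without inversions and with abelian edge stabilisers.
\end{prop}

\begin{proof}
We begin with an observation about an element $g\in L$:
\begin{equation}\label{conj}
gZ_cg^{-1}=Z_{c'}\quad\Longrightarrow\quad g\in FZ_c.
\end{equation}
Indeed, each value of $g$ conjugates $\gp c$ to $\gp{c'}$, so $g(1)^{-1}g$ takes its values in $\gp c$.

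Let $L_0$, $T$ and $v$ be as in Theorem~\ref{jsj}. The elements of $\Stab(v)$ have finite $\rho$-orbits, so $\Stab(v)=F$ by Lemma~\ref{orbits}. Free factors are malnormal, so $P\leq L_0$. The stabiliser of a neighbour of $v$ is maximal abelian and meets $F$ non-trivially. Hence it is some $Z_c$, and the edge stabiliser is $\gp c$. Conversely, suppose that $z\in Z_c-\gp c$. Then $c$ fixes the distinct vertices $v$ and $zv$, so it fixes a neighbour of $v$, whose stabiliser must be $Z_c$.

Thus $P$ is generated by the stabilisers of $v$ and its neighbours, and the union $Y$ of the $P$-translates of the closed star of $v$ is a subtree. By (\ref{conj}), two neighbours of $v$ in the same $P$-orbit are in the same $F$-orbit. So $P\backslash Y$ is a finite star, and (i) follows.

Let $g\in L_0-P$. The non-abelian vertices of $Y$ form the orbit $Pv$, so $Y$ and $gY$ have no such vertex in common. Suppose that an abelian vertex of $Y$ and an abelian vertex of $gY$ have stabilisers which meet non-trivially. These stabilisers are then equal, so some element of $PgP$ conjugates some $Z_c$ to some $Z_{c'}$. This contradicts (\ref{conj}). In particular $Y\cap gY=\emptyset$.

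The group $P\cap gPg^{-1}$ fixes the shortest path from $Y$ to $gY$. The ends of this path are abelian vertices, because $Y$ contains every edge at each of its other vertices. Hence $P\cap gPg^{-1}=1$. So $P$ is malnormal in $L_0$, and therefore in $L$.

Collapsing each translate of $Y$ to a point gives a splitting of $L_0$ over abelian groups with $P$ as a vertex group. Attaching a complementary free factor by an edge with trivial group proves (iii).
\end{proof}

The next Lemma is a version of the Dehn twist argument used in \cite{OV}.

\begin{lem}\label{vertex}
Let $F$ act without inversions on a tree with cyclic or trivial edge stabilisers. If the stabiliser $J$ of a vertex $v$ is malnormal, then $J=\Per\Aut_J(F)$.
\end{lem}

\begin{proof}
Let $w\in F-J$. We must show that its orbit is infinite. Let $e$ be the first edge of the path from $v$ to $wv$, and let $C\leq J$ be its stabiliser. Collapse all edges outside the orbit of $e$, and work in the resulting tree. Now $v$ has stabiliser $B\geq J$, and the path from $v$ to $wv$ still starts with $e$. Let $u$ be the other end of $e$.

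If $C=1$, then $F=B*B'$ with $w\notin B$. If $B=1$, inner automorphisms give an infinite orbit. Otherwise, fix $B$ and conjugate $B'$ by the powers of a non-trivial element of $B$. The normal form shows that the resulting images of $w$ are distinct.

Suppose that $C=\gp\gamma\neq1$. If $F=B*_C\Stab(u)$, let $\tau$ fix $B$ and conjugate $\Stab(u)$ by $\gamma$. Otherwise $F$ is an HNN extension of $B$, with a stable letter $x$ such that $xv=u$, and we let $\tau$ fix $B$ and send $x$ to $\gamma x$. In both cases $\tau\in\Aut_J(F)$ induces an automorphism of the tree which fixes $e$ and acts on the edges at $u$ as $\gamma$ does.

Assume that $\tau^k(w)=w$ with $k\neq0$. Then $\tau^k$ fixes the path from $v$ to $wv$. If this path is just $e$, then $w\in xB$ and $\tau^k(w)=\gamma^kw$, a contradiction. So it has a second edge $ge$, which is fixed by $\gamma^k$. Then $g^{-1}\gamma^kg\in C$, so $g\in J$ by malnormality. But then $ge$ contains $v$, which is again a contradiction.
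\end{proof}

\begin{prop}\label{K}
The subgroup $K$ is malnormal in $F$, and
$$K=\Per\Aut_K(F)=\Fix\Aut_K(F).$$
In particular its rank is at most $n$. If $\Fix A$ is malnormal, then $P=F$ and $K=\Fix A$.
\end{prop}

\begin{proof}
By Proposition~\ref{P}, $\hat K=P\cap\hat F$ is malnormal in $\hat F$, and is a vertex stabiliser in an action of $\hat F$ to which Lemma~\ref{vertex} applies. The bound on the rank is Theorem~\ref{rank}.

If $H=\Fix A$ is malnormal, then $L=F*_H\hat F$ by Corollary~\ref{double}. The factor $F$ is malnormal in this amalgam, because $H$ is malnormal in the other factor. Hence $P=F$ and $\hat K=F\cap\hat F=\hat H$.
\end{proof}

We come to the main step. It says that every equation satisfied by $A$ is a consequence of equations satisfied by its restriction to $K$.

\begin{thm}\label{amalgam}
$L=P*_{\hat K}\hat F$, and $P=\gp{F,\hat K}$.
\end{thm}

\begin{proof}
The natural map $P*_{\hat K}\hat F\to L$ is onto. If it is not injective, there is a relation $p_1q_1\cdots p_rq_r=1$ with $r\geq1$, $p_i\in P-\hat F$ and $q_i\in\hat F-P$. Since $\lambda$ fixes $\hat F$ pointwise,
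\begin{equation}\label{moved2}
\lambda_\beta(p_1)\,q_1\cdots\lambda_\beta(p_r)\,q_r=1\qquad\text{for all }\beta\in A.
\end{equation}

By Lemma~\ref{orbits}, the stabiliser of each $p_i$ under $\lambda$ has infinite index in $A$. No group is a finite union of cosets of subgroups of infinite index \cite{Ne}. So there are $\beta_k\in A$ such that each of the sequences $(\lambda_{\beta_k}(p_i))_k$ leaves every finite subset of $P$.

By Proposition~\ref{P}, the group $P$ is finitely generated and malnormal, so Theorem~\ref{limitset} applies to its limit set $\Lambda$. After passing to a subsequence, the $i$th sequence has attracting and repelling points $\xi_i,\omega_i\in\Lambda$. As $q_i\notin P$, we have $q_i\xi_{i+1}\notin\Lambda$, so $q_i\xi_{i+1}\neq\omega_i$. Now Lemma~\ref{pingpong} contradicts (\ref{moved2}).

For the second statement put $P_0=\gp{F,\hat K}$. By the normal form for amalgams, $\gp{P_0,\hat F}\cap P=P_0$. But $\gp{P_0,\hat F}=L$.
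\end{proof}

It remains to identify the exponents which occur in $P$.

\begin{lem}\label{additive}
If $z=c_i^f\in Z_{c_i}$ and $f(1)=0$, then $f:A\to\Z$ is a homomorphism.
\end{lem}

\begin{proof}
We may assume that $f\neq0$. We have $\lambda_\beta(Z_c)=Z_{\beta(c)}$, and by Proposition~\ref{P}(i) only finitely many conjugacy classes of $c$ have $Z_c\neq\gp c$. So a subgroup $A_1$ of finite index in $A$ fixes the conjugacy class of $c_i$.

Let $\beta\in A_1$ and write $\beta^{-1}(c_i)=ac_ia^{-1}$. Then $\lambda_{\beta^{-1}}(z)=az'a^{-1}$, where $z'\in Z_{c_i}$ is given by $z'(\phi)=c_i^{f(\beta\phi)}$. The quotient of $P$ by the normal closure of $F$ is the free product of the groups $Z_{c_j}/\gp{c_j}$. By Theorem~\ref{amalgam} it is generated by the image of $\hat K$, so $\lambda$ acts trivially on it. Hence $z'z^{-1}\in\gp{c_i}$, which means that
$$f(\beta\phi)=f(\beta)+f(\phi)\qquad\text{for all }\beta\in A_1,\ \phi\in A.$$
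For fixed $\phi$, this says that the elements $\rho_\phi(z)$ and $zc_i^{f(\phi)}$ of $L$ agree on $A_1$. Since $A_1$ is dense, they agree on $A$.
\end{proof}

Each $Z_{c_i}$ is the direct product of $\gp{c_i}$ and the subgroup of functions which are trivial at the identity. Choose a basis $c_i^{f_{ij}}$, $1\leq j\leq d_i$, of the second factor, and let $d=\sum d_i$. The free product in the last proof has abelianisation $\Z^d$ and is a quotient of $K$, so $d\leq n$. By Lemma~\ref{additive}, the $f_{ij}$ are the coordinates of a homomorphism
$$t:A\to\Z^d.$$
For $\mathbf k=(k_{ij})\in\Z^d$, let $\pi_{\mathbf k}:P\to F$ be the identity on $F$ and send $c_i^{f_{ij}}$ to $c_i^{k_{ij}}$. By Proposition~\ref{P}(i) these homomorphisms are well defined, and they are the only ones from $P$ to $F$ which are the identity on $F$. Define the \emph{twist} $\tau_{\mathbf k}:K\to F$ by $\tau_{\mathbf k}(w)=\pi_{\mathbf k}(\hat w)$.

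\begin{thm}\label{closure}
The twists $\tau_{\mathbf k}$ are distinct, and each $\phi\in A$ restricts on $K$ to $\tau_{t(\phi)}$. The Zariski closure of $A$ is
$$\{\theta\in\End(F):\theta|_K=\tau_{\mathbf k}\text{ for some }\mathbf k\in\Z^d\}.$$
\end{thm}

\begin{proof}
The twists are distinct because $P=\gp{F,\hat K}$. Evaluation at $\phi$ restricts on $P$ to $\pi_{t(\phi)}$. An endomorphism $\theta$ lies in the closure exactly when there is a homomorphism $L\to F$ which is the identity on $F$ and sends each $\hat w$ to $\theta(w)$. By Theorem~\ref{amalgam}, this happens exactly when $\hat w\mapsto\theta(w)$ agrees on $\hat K$ with some $\pi_{\mathbf k}$.
\end{proof}

\section{Descent and closed subgroups}

For an arbitrary $A\leq\Aut(F)$ put $K(A)=K(A^0)$. We call $A$ \emph{closed} if it is the intersection of $\Aut(F)$ with an algebraic subset of $\End(F)$.

\begin{lem}\label{stab}
The closed subgroups of $\Aut(F)$ are exactly the stabilisers of algebraic sets.
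\end{lem}

\begin{proof}
Let $V$ be algebraic. For each $v\in V$, the condition $\theta(v)\in V$ is a system of equations in $\theta$. So the condition $\theta(V)\subseteq V$ is closed. If an automorphism $\beta$ satisfies it, the descending chain $\beta^k(V)$ terminates, and therefore $\beta(V)=V$. Conversely, a closed subgroup is the stabiliser of its own closure in $F^n$, since that closure contains the identity.
\end{proof}

\begin{thm}\label{descent}
Let $A\leq\Aut(F)$. Each irreducible component of an $A$-invariant algebraic set is defined over $K(A)$.
\end{thm}

\begin{proof}
Let $V$ be such a component and $K=K(A)$. The stabiliser of $V$ is closed, and contains a subgroup of finite index in $A^0$. By Lemma~\ref{component} it contains every automorphism in the closure of $A^0$. As $\tau_0$ is the inclusion of $K$, Theorem~\ref{closure} shows that $V$ is invariant under $\Aut_K(F)$. By Proposition~\ref{K}, the periodic subgroup of $\Aut_K(F)$ is $K$ and is malnormal. So Theorem~\ref{malnormal} applies.
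\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $K=K(A)$. For $\alpha\in A$, sending $g$ to the function $\phi\mapsto\alpha(g(\alpha^{-1}\phi\alpha))$ defines an automorphism of $L(A^0)$. It preserves $F$, hence $P$, and sends $\hat w$ to $\widehat{\alpha(w)}$. So $K$ is $A$-invariant. Proposition~\ref{K} shows that $K$ is malnormal and auto-fixed, and gives (iv). Part (i) is Theorem~\ref{descent}. Parts (ii) and (iii) follow from Theorem~\ref{closure}, on writing $\hat w$ as a word in $F$ and the $c_i^{f_{ij}}$.
\end{proof}

\begin{cor}\label{weil}
Let $V$ be an irreducible algebraic set, with stabiliser $A$. Then $K(A)$ is the smallest malnormal periodic subgroup over which $V$ is defined. In particular, if $V$ is defined over each member of a family of malnormal periodic subgroups, it is defined over their intersection.
\end{cor}

\begin{proof}
By Proposition~\ref{K} and Theorem~\ref{descent}, $K(A)$ is such a subgroup. Let $H$ be another, and put $G=\Aut_H(F)$. Then $G\leq A$. The group $G$ is connected by Corollary~\ref{double}, so $G\leq A^0$. Also $\Fix G=H$, because $H$ is auto-fixed. By Proposition~\ref{K}, the centraliser of each constant $c$ in $L(G)$ is $\gp c$. So restriction from $A^0$ to $G$ sends $P$ to the constants. Thus $G$ fixes every element of $K(A)$, and $K(A)\leq H$.
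\end{proof}

\begin{cor}\label{closed}
Let $A$ be a closed subgroup of $\Aut(F)$, or equivalently the stabiliser of an algebraic set, and let $K=K(A)$. There is an exact sequence
$$1\longrightarrow\Aut_K(F)\longrightarrow A^0\longrightarrow\Z^e\longrightarrow1$$
with $e\leq n$. In particular, $A$ is finitely presented.
\end{cor}

\begin{proof}
Being a component of $A$, the subgroup $A^0$ is closed. By Theorem~\ref{closure} it contains $\Aut_K(F)$, and this is the kernel of $t:A^0\to\Z^d$. Since $K$ is finitely generated, $\Aut_K(F)$ is the stabiliser of a finite tuple of elements of $F$, and such stabilisers are finitely presented \cite{Mc}. Hence $A^0$ is finitely presented, and so is $A$.
\end{proof}

\end{document}
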